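\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{{\mathbb{R}^N}}
\newcommand{\D}{{\mathcal D}^{1,2}(\RN)}
\newcommand{\g}{\gamma}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{\bf On radial ground states of a mean curvature equation in
Lorentz-Minkowski space: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Azzollini's theorems on the equation
$$\nabla\cdot\left[\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}\right]+u^p=0
\quad\hbox{in }\RN,\ N\ge3:$$
there is no radial ground state if $p>1$ is subcritical, and there are
infinitely many outside $\D$ if $p$ is supercritical.

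Nonexistence follows from one observation: a positive solution would give an
explicit positive function $S$ with $rS'(r)\le-\delta<0$ for all large $r$.
No comparison between solutions and no decay estimate is needed. The argument
also covers the critical exponent.
\end{abstract}

\section*{Introduction}

This note deals with radial solutions of
\begin{equation}\label{eq:mean}\tag{${\cal P}_+$}
\left\{
\begin{array}{l}
\nabla\cdot\left[\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}\right]+u^p=0,\\[2mm]
u>0\quad\hbox{in }\RN,\\
u(x)\to0\quad\hbox{as }|x|\to\infty,
\end{array}
\right.
\end{equation}
for $N\ge3$ and $p>1$. Solutions are classical, that is, of class $C^2$ with
$|\nabla u|<1$ at each point, and are called {\it ground states}. The operator
gives the mean curvature of a spacelike graph in Lorentz-Minkowski space, and
it also governs Born-Infeld electrostatics.

Set $2^*=2N/(N-2)$. For $p>2^*-1$, Bonheure, De Coster and Derlet \cite{BDD}
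found a radial ground state in $\D$ by a variational method. Azzollini \cite{A}
then proved that no radial ground state exists for $p<2^*-1$ and that
infinitely many exist outside $\D$ for $p>2^*-1$. Later, Byeon, Ikoma,
Malchiodi and Mari \cite{BIMM} excluded finite energy solutions for
$p\le2^*-1$. Recently Ma, Wu, Wu and Yu \cite{MWWY} excluded all positive
solutions in that range, radial or not.

Our purpose is to prove the two main results of \cite{A}, Theorems 0.1 and 0.2
there, by elementary calculus. We obtain them in the following slightly
stronger form.

\begin{theorem}\label{th:main1}
If $1<p\le2^*-1$, the equation in \eqref{eq:mean} has no positive radial
solution in $\RN$. In particular there is no radial ground state.
\end{theorem}

\begin{theorem}\label{th:main2}
Let $p>2^*-1$ and define $\xi_*>0$ by
$$\frac{\xi_*^{p+1}}{p+1}=\frac{(N-2)p-(N+2)}{N+p+1}.$$
For every $\xi\in\,]0,\xi_*]$ there is a radial ground state $u$ with
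$u(0)=\xi$, and $u\notin\D$.
\end{theorem}

The endpoint $p=2^*-1$ is not treated in \cite{A}, but it is contained in
\cite{MWWY}. We do not discuss the complementary results of \cite{A} on decay
rates and on sign-changing solutions.

As in \cite{A}, we work with the Cauchy problem
\begin{equation}\label{cauchy}\tag{${\cal C}$}
\left\{
\begin{array}{l}
\left(\frac{u'}{\sqrt{1-(u')^2}}\right)'
+\frac{N-1}{r}\frac{u'}{\sqrt{1-(u')^2}}+|u|^{p-1}u=0,\\[2mm]
u(0)=\xi>0,\quad u'(0)=0,
\end{array}
\right.
\end{equation}
and with the Pohozaev function $P$ of Erbe and Tang \cite{ET} and Pucci and
Serrin \cite{PS}.

Let us compare the available routes to nonexistence. The proof in \cite{A}
first produces sign-changing solutions by perturbing the Lane-Emden equation,
for which the result is taken as known. It then counts their intersections
with a hypothetical ground state, by means of arguments from the uniqueness
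theories of \cite{FLS} and \cite{PS}. The much more general theorem of
\cite{MWWY} rests on a Bernstein estimate, a tensor identity and a blow-up
analysis. Finally, the classical scheme for radial quasilinear equations (see
\cite{NS,KNY}) is to establish a priori decay rates and then pass to the limit
at infinity in a Pohozaev identity.

We replace these steps by the differentiation of one quotient,
$$S(r)=\left(1+\sqrt{1-u'(r)^2}\right)\frac{u(r)}{r|u'(r)|}.$$
For subcritical $p$, the inequality $P(r)>0$ gives $rS'(r)\le-\delta$ at the
same point $r$, with $\delta=\delta(N,p)>0$. Hence $S$ cannot stay positive.
This uses nothing about the behaviour of $u$ at infinity, and not even a bound
keeping $|u'|$ away from $1$.

The study of the logarithmic slope $-ru'/u$ is a familiar device for
semilinear equations (see for instance \cite{K}). What we add is the factor
$1+\sqrt{1-(u')^2}$. It makes $S$ proportional to the ratio of two terms of
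$P$, so that the sign of $P$ controls $S'$ with no error term to estimate.
In Theorem \ref{th:main2}, the proof of positivity is the one in \cite{A}, with
the threshold made explicit. The assertion $u\notin\D$, deduced in \cite{A}
from a characterization of the ground states in $L^{p+1}(\RN)$, follows here
from one integration.

Section \ref{se:cauchy} collects the standard facts on \eqref{cauchy}, with
proofs, and Section \ref{se:grst} proves the two theorems. We write $u(r)$ for
$u(x)$ when $r=|x|$. The letter $c$ stands for positive constants, which may
depend on the solution but not on $r$.

\section{The Cauchy problem}\label{se:cauchy}

Put $f(t)=|t|^{p-1}t$ and $F(t)=|t|^{p+1}/(p+1)$. Given a solution $u$ of
\eqref{cauchy}, we introduce the hyperbolic angle $\theta$ of its graph and
two related functions:
$$u'=-\tanh\theta,\qquad \g=\cosh\theta\ge1,\qquad H=\g-1.$$
Then $\theta(0)=0$, and the equation takes either of the forms
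\begin{equation}\label{eq:eq}
(r^{N-1}\sinh\theta)'=r^{N-1}f(u),\qquad
\g\theta'=f(u)-\frac{N-1}{r}\sinh\theta .
\end{equation}
We shall also use the relations
\begin{equation}\label{eq:hyp}
\sinh^2\theta=(\g+1)H,\qquad -u'\sinh\theta=\Big(1+\frac1\g\Big)H.
\end{equation}

\begin{proposition}\label{pr:basic}
For each $\xi>0$, problem \eqref{cauchy} has a unique solution
$u\in C^2([0,+\infty[)$. Let $R_0\in\,]0,+\infty]$ be its first zero, with
$R_0=+\infty$ if $u$ stays positive. Then $\theta>0$ in $]0,R_0[$. Moreover,
for all $r>0$,
\begin{equation}\label{eq:energy}
\big(H+F(u)\big)'=-\frac{N-1}{r}\Big(1+\frac1\g\Big)H .
\end{equation}
In particular $H+F(u)\le F(\xi)$, so $\g$ and $\theta$ are bounded.
\end{proposition}

\begin{proof}
Let $\psi(t)=t/\sqrt{1+t^2}$. By \eqref{eq:eq}, the problem amounts to the
fixed point equation
$$u(r)=\xi-\int_0^r\psi(w_u(t))\,dt,\qquad
w_u(t)=t\int_0^1s^{N-1}f(u(st))\,ds,$$
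where $w_u$ plays the role of $\sinh\theta$. Fix $R>0$ and let $L$ be a
Lipschitz constant for $f$ in $[\xi-R,\xi+R]$. Since $|\psi|<1$ and
$|\psi'|\le1$, the right-hand side maps $C([0,R])$ into the set
$\{|u-\xi|\le R\}$, and on this set it is a contraction for the norm
$\max_r e^{-2RLr}|u(r)|$. As $R$ is arbitrary, there is a unique global fixed
point. It is $C^2$ up to the origin, because $w_u'=f(u)-(N-1)w_u/r$ has a
finite limit there.

The formula for $w_u$ shows that $\theta>0$ in $]0,R_0[$. Finally
$(H+F(u))'=(\g\theta'-f(u))\tanh\theta$, which is \eqref{eq:energy} by
\eqref{eq:eq} and \eqref{eq:hyp}.
\end{proof}

The positive radial solutions of the equation in \eqref{eq:mean} are exactly
the functions $u(|x|)$, where $u$ solves \eqref{cauchy} and $R_0=+\infty$.

\section{Radial ground states: nonexistence and multiplicity}\label{se:grst}

We first compute the derivatives of $P$ and $S$, and then treat the two ranges
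of $p$ in turn.

\subsection{Two identities}

Let $u$ solve \eqref{cauchy} and set $a=N/(p+1)$. Define
$$P=r^N\big(H+F(u)\big)-a\,r^{N-1}u\sinh\theta,
\qquad S=\frac{u\sinh\theta}{rH}.$$
The function $P$ is continuous in $[0,+\infty[$, with $P(0)=0$. The function
$S$, which is the quotient of the Introduction, is well defined and positive
in $]0,R_0[$.

\begin{lemma}\label{le:identities}
In $]0,R_0[$ we have
\begin{align}
P'&=r^{N-1}\frac H\g\,\big[(1+a)H+2a-(N-2)\big],\label{eq:P}\\
\g\,rS'&=(N-1-\g)S-\frac{u^{p+1}}{H}-1-\g.\label{eq:S}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:eq} and \eqref{eq:hyp},
$$(r^{N-1}u\sinh\theta)'=r^{N-1}\Big[u^{p+1}-\Big(1+\frac1\g\Big)H\Big].$$
Together with \eqref{eq:energy} and $NF(u)=au^{p+1}$, this gives
$$P'=r^{N-1}H\Big[N-(N-1-a)\Big(1+\frac1\g\Big)\Big],$$
which is \eqref{eq:P}, since $\g=1+H$.

Next, the derivative of $\sinh\theta/(\cosh\theta-1)$ with respect to $\theta$
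is $-1/H$. Hence, by \eqref{eq:hyp},
$$rS'=-S-\Big(1+\frac1\g\Big)-\frac{u\theta'}{H}.$$
Multiply by $\g$ and note that $\g u\theta'/H=u^{p+1}/H-(N-1)S$ by
\eqref{eq:eq}. This gives \eqref{eq:S}.
\end{proof}

Formula \eqref{eq:P} is the identity of \cite{ET,PS} used in \cite{A}, written
in our variables. Observe that $2a\ge N-2$ if and only if $p\le2^*-1$.

\subsection{Case $1<p\le2^*-1$: nonexistence}

\begin{proof}[Proof of Theorem \ref{th:main1}]
Suppose that $R_0=+\infty$ for some solution of \eqref{cauchy}. It is enough
to find $\delta>0$ such that
\begin{equation}\label{eq:goal}
rS'(r)\le-\delta\quad\hbox{for all }r\ge1,
\end{equation}
because then $0<S(r)\le S(1)-\delta\log r$ for all $r\ge1$, which is absurd.

By \eqref{eq:P}, $P$ is increasing and positive in $]0,+\infty[$. Set
$k=(N-2)/a\in\,]0,2]$. Multiplying the definition of $P$ by $k/(r^NH)$, we get
$$(N-2)S=k+\frac{N-2}{N}\,\frac{u^{p+1}}{H}-\frac{kP}{r^NH}.$$
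Since $(N-1-\g)S\le(N-2)S$, identity \eqref{eq:S} yields
\begin{equation}\label{eq:key}
\g\,rS'\le k-1-\g-\frac1H\left(\frac{kP}{r^N}+\frac2N\,u^{p+1}\right).
\end{equation}

If $p<2^*-1$, then $0<k<2$. Dropping the last term in \eqref{eq:key}, we find
$$rS'\le\frac{k-1}{\g}-1\le|k-1|-1<0.$$
This is \eqref{eq:goal}, and the subcritical case is proved.

If $p=2^*-1$, then $k-1-\g=1-\g\le0$ and we keep the last term instead. We
have $r^{-N}+u^{2^*}\ge u^2/r^2$: the first summand suffices when
$u^2\le r^{2-N}$, and the second one otherwise. For $r\ge1$ we also have
$P(r)\ge P(1)>0$. Therefore \eqref{eq:key} and \eqref{eq:hyp} give
$$\g\,rS'\le-c\,\frac{u^2}{r^2H}=-c\,\frac{S^2}{\g+1}.$$
As $\g$ is bounded, $rS'\le-c$ at all points $r\ge1$ where $(N-2)S\ge1$. At
the remaining points, \eqref{eq:S} gives $rS'\le-1$. So \eqref{eq:goal} holds
in this case too.
\end{proof}

\subsection{Case $p>2^*-1$: multiplicity}

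\begin{proof}[Proof of Theorem \ref{th:main2}]
The definition of $\xi_*$ says that $(1+a)F(\xi_*)=N-2-2a$. Let $u$ solve
\eqref{cauchy} with $0<\xi\le\xi_*$. By Proposition \ref{pr:basic} we have
$0<H<F(\xi_*)$ in $]0,R_0[$, so $P'<0$ there by \eqref{eq:P}. If $R_0$ were
finite, we would get
$$0>P(R_0)=R_0^NH(R_0)\ge0.$$
Hence $u$ is positive, and $P$ is negative and decreasing in $]0,+\infty[$.

From $P<0$ we obtain $rF(u)<a\,u\sinh\theta$, that is,
$u^p<N\sinh\theta/r$. Since $\theta$ is bounded, $u$ vanishes at infinity and
is a ground state.

Finally, for $r\ge1$,
$$-a\,\g\,r^{N-1}uu'=a\,r^{N-1}u\sinh\theta\ge-P(r)\ge-P(1)>0.$$
Since $\g$ is bounded, $-(u^2)'\ge c\,r^{1-N}$. Integrating over $[r,+\infty[$
gives $u^2\ge c\,r^{2-N}$, that is, $u^{2^*}\ge c\,r^{-N}$ for $r\ge1$. Thus
$u\notin L^{2^*}(\RN)$, and the Sobolev embedding
$\D\hookrightarrow L^{2^*}(\RN)$ shows that $u\notin\D$.
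\end{proof}

\end{document}
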